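# Globally monotonic tracking of multivariable systems beyond linear feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ntogramatzidis, Trégouët and Schmid showed that a linear state feedback can make the $p$ outputs of a linear system track a step monotonically from every initial state if and only if $2^p$ dimension inequalities hold, one for each set of outputs. We consider arbitrary continuous controllers, which may be nonlinear, dynamic or time-varying, and show that just one of these inequalities decides the problem. The set of outputs that indexes it depends on the required rate of convergence. When every rate is required, this set is given by a finite test, and a static piecewise linear feedback suffices. Two outputs can then tolerate any number of non-minimum phase zeros, whereas linear feedback tolerates at most two.

## I. Introduction

A step response should settle quickly without overshoot or undershoot. When a design method fails to deliver this, one wants to know whether the obstacle lies in the plant or in the class of controllers. For single-output plants and linear controllers, see [6] and its references.

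For multivariable plants, Schmid and Ntogramatzidis [5] shaped the response by eigenstructure assignment. Ntogramatzidis, Trégouët and Schmid [1, Theorem 2] then characterised the plants for which a linear state feedback gives a monotonic response from all initial conditions; see also [2]. Garone and Ntogramatzidis [3] expressed this property through left eigenvectors and linear matrix inequalities. Garone, Ntogramatzidis and Padula [4] used Rado's theorem to allocate several modes to each output.

These results concern linear feedback. When their conditions fail, they leave open whether another controller can succeed. This paper answers that question, with no assumption on the multiplicity of the zeros or on the dimension of $\mathcal V_g^\star$.

- For all but at most $p$ rates $\rho$, a continuous controller achieves the rate $\rho$ if and only if the inequality of [1] holds for one set $S(\rho)$ (Theorem 1). If the rate is understood asymptotically, as in [1], one set serves for all rates (Theorem 2).
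- Every rate is achievable if and only if the inequality holds for a computable set $S^\star$, and piecewise linear state feedback then suffices. In discrete time, or if the feedthrough matrix is zero or surjective, the condition is necessary even for arbitrary open-loop controls (Theorem 3).
- Odd controllers and differentiable static feedbacks do no better than linear ones (Theorem 4). In the remaining case of Theorem 3, continuity cannot be dropped and deciding solvability is NP-hard (Proposition 1).

Several tools have precedents. Interpolating inputs over a triangulated polytope is the vertex control of Gutman and Cwikel [7], and piecewise linear stabilisers under conic input constraints appear in [8]. The test for $S^\star$ is related to criteria for small-time controllability with constrained inputs [9], [10]. Topological obstructions to continuous feedback are familiar from stabilisation [11] and reach control [12].

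**Notation.** Let $\mathcal I=\{1,\dots,p\}$. For $S\subseteq\mathcal I$ we always write $T=\mathcal I\setminus S$. The subvector of $a$ indexed by $T$ is $a_T$, and $e_k$ is the $k$-th canonical vector. The $k$-th column of $G$ is $G_k$, and $\langle Z,G_S\rangle$ is the smallest $Z$-invariant subspace containing $G_k$ for all $k\in S$. The *support* of a vector or signal is the set of indices of its non-zero components.

## II. Problem Formulation

Consider the system
$$\Sigma:\qquad \mathcal Dx=Ax+Bu,\qquad y=Cx+Du,$$
with $x\in\mathcal X=\mathbb R^n$ and $y\in\mathbb R^p$, where $\mathcal D$ is the time derivative or the unit shift. Let $P_\Sigma(\lambda)=\left[\begin{smallmatrix}A-\lambda I&B\\ C&D\end{smallmatrix}\right]$, and let $\mathcal Z$ be the set of invariant zeros.

In continuous time put $\Lambda=(-\infty,0)$ and $E_\lambda(t)=e^{\lambda t}$. In discrete time put $\Lambda=(0,1)$ and $E_\lambda(t)=\lambda^t$. Elements of $\Lambda$ are *rates*, and smaller rates are *faster*. The symbol $\int$ denotes the integral, or the sum, over $t\ge0$.

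### A. The tracking control problem

We keep only the standing assumption of [1].

**Assumption 1.** $\Sigma$ is stabilisable and right invertible, and $0\notin\mathcal Z$ in continuous time, or $1\notin\mathcal Z$ in discrete time.

Each reference $r$ then has a steady state $(x_{\rm ss},u_{\rm ss})$. The variables $\xi=x-x_{\rm ss}$, $\omega=u-u_{\rm ss}$ and $\epsilon=y-r$ satisfy
$$\mathcal D\xi=A\xi+B\omega,\qquad \epsilon=C\xi+D\omega. \tag{1}$$

Let $\mathcal V_g^\star$ be the largest stabilisability output-nulling subspace. Let $\mathcal R_j^\star$ be the largest output-nulling reachability subspace of the system with output $j$ deleted. We use two standard facts; see [13, Chs. 4 and 7] and [1, Secs. IV and V].

- There is a matrix $F_0$ such that $\mathcal V_g^\star\subseteq\ker(C+DF_0)$ is $(A+BF_0)$-invariant, with stable restriction. Every exponentially decaying solution of (1) with $\epsilon\equiv0$ starts in $\mathcal V_g^\star$.
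- $\mathcal R_j^\star$ is spanned by the vectors $v$ for which some $w$ gives $P_\Sigma(\lambda)(v,w)\in\operatorname{span}\{(0,e_j)\}$, as $\lambda$ ranges over any infinite subset of $\mathbb R\setminus\mathcal Z$.

Put $\mathcal V_S=\mathcal V_g^\star+\sum_{j\in S}\mathcal R_j^\star$. The condition of [1, Theorem 2] is that
$$\dim\mathcal V_S\ \ge\ n-p+\operatorname{card}(S) \tag{2}$$
for every $S\subseteq\mathcal I$. Equivalently, $\operatorname{codim}\mathcal V_S\le\operatorname{card}(T)$.

### B. Monotonic responses and convergence rates

A *trajectory* is a solution of (1) with $\xi(t)\to0$ and, in continuous time, a continuous input. A signal $\epsilon$ is *$\rho$-monotonic* if no component changes sign and each $|\epsilon_k|/E_\rho$ is non-increasing. Its *sign vector* is $\operatorname{sign}\epsilon(0)$, and $\epsilon_k(0)=0$ implies $\epsilon_k\equiv0$. We apply these terms, and the term support, to a trajectory through its error.

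A *controller* assigns a trajectory to each initial state $\xi_0$. It is *continuous* if $\xi_0\mapsto\epsilon(0)$ is continuous. This weak requirement holds for every continuous feedback law, static or dynamic, whose internal state is initialised continuously.

**Problem 1 (Prescribed rate).** Given $\rho$, find a continuous controller whose trajectories are all $\rho$-monotonic.

**Problem 2 (Asymptotic rate).** Given $\rho$, find a continuous controller for which each $\epsilon_k$ is zero or strictly monotonic, and $|\epsilon_k|\le\beta_kE_\rho$ for some $\beta_k$ depending on $\xi_0$.

**Problem 3 (Any rate, static feedback).** For every $\rho$, find a continuous piecewise linear, globally exponentially stabilising feedback $\omega=\kappa(\xi)$ that solves Problem 1.

Problem 2 is the problem of [1] with the feedback matrix replaced by a continuous controller. For linear state feedback, Problems 1 and 2 coincide, because each error component is then a single mode [1, Lemma 1]. In general only Problem 1 bounds the settling time. As in [1], monotonicity is measured from $t=0$, after the feedthrough has acted.

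## III. Global monotonicity: the intuitive idea

A *$\rho$-excursion* is a $\rho$-monotonic trajectory with $\xi(0)=0$. Adding an excursion to a trajectory does not change the initial state. A large multiple of it can dominate the error components in its support and make them monotonic, at the price of a larger initial error. The multiple must be positive for both $\xi_0$ and $-\xi_0$, so no linear controller can use this device.

Let $S(\rho)$ be the union of the supports of all $\rho$-excursions. This set is non-decreasing in $\rho$. It is therefore locally constant except at no more than $p$ rates, which we call *critical*.

**Example 1.** Let $\dot\xi=A\xi+b(\omega_1-\omega_2)$ and $\epsilon=\omega\in\mathbb R^2$, with $(A,b)$ controllable and all eigenvalues of $A$ in the open right half-plane. There are $n$ non-minimum phase zeros and $\mathcal V_g^\star=\{0\}$. Thus (2) fails for $S=\emptyset$ when $n>2$.

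Choose $F$ so that $A+bF$ has distinct real eigenvalues $\lambda_i\le\rho$. Write $F=\sum_i z_i$ with $z_i(A+bF)=\lambda_iz_i$, and set
$$\omega_1=\sum_i\max\{z_i\xi,0\},\qquad \omega_2=\sum_i\max\{-z_i\xi,0\}.$$
Then $\omega_1-\omega_2=F\xi$, and both errors are non-negative combinations of the $e^{\lambda_it}$. Problem 3 is thus solvable for every $n$. The underlying excursion is $\omega_1=\omega_2=E_\rho$.

## IV. Mathematical background

Let $\pi:\mathcal X\to\mathcal Q=\mathcal X/\mathcal V_g^\star$ be the projection. We call a signal *smooth* if it decays exponentially and, in continuous time, has exponentially decaying derivatives of all orders. The three lemmas of this section are proved in the appendices.

### A. The initial state as a function of the error

**Lemma 1.** There are a decomposition $\mathcal Q=\mathcal Q_f\oplus\mathcal Q_\infty$, written $\pi\xi=(\zeta,\varphi)$, and matrices $Z,G,N,H$ with the following properties. In continuous time, every solution of (1) satisfies
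$$\dot\zeta=Z\zeta-G\epsilon,\qquad N\dot\varphi=\varphi-H\epsilon, \tag{3}$$
where $N$ is nilpotent and the spectrum of $Z$ lies in the closed right half-plane. If $\operatorname{rank}D=p$, then $\mathcal Q_\infty=\{0\}$. In discrete time, $\mathcal Q_\infty=\{0\}$ and $\zeta(t)=Z\zeta(t+1)+G\epsilon(t)$, with the spectrum of $Z$ in the closed unit disc.

Put $\Psi(t)=e^{-Zt}$ or $\Psi(t)=Z^t$, respectively. Then:

(i) A trajectory with exponentially decaying error satisfies $\zeta(0)=\int\Psi G\epsilon$.

(ii) A smooth signal $f$ is the error of a trajectory from $\xi_0$ if and only if
$$\pi\xi_0=L(f):=\Big(\int\Psi Gf,\ \sum_{j\ge0}N^jHf^{(j)}(0)\Big).$$

Define $M(\lambda)$ by $M(\lambda)a=L(aE_\lambda)$. In continuous and discrete time, respectively,
$$M(\lambda)=\Big((Z-\lambda I)^{-1}G,\ \sum_j\lambda^jN^jH\Big),\qquad M(\lambda)=(I-\lambda Z)^{-1}G. \tag{4}$$
For $\lambda\in\Lambda\setminus\mathcal Z$ and $a\in\mathbb R^p$, right invertibility gives $(v,w)$ with
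$$P_\Sigma(\lambda)(v,w)=(0,a), \tag{5}$$
and then $\pi v=M(\lambda)a$ by Lemma 1(ii).

Put $\mathcal Q_S=\langle Z,G_S\rangle\oplus\langle N,H_S\rangle$. The map $L$ sends smooth signals supported in $S$ into $\mathcal Q_S$.

A *window* is an interval $J=[0,\tau]$ with $\tau>0$ in continuous time, or $J=\{0,\dots,n-1\}$ in discrete time. A *correction on $(S,J)$* is a smooth signal supported in $S$ that vanishes for $t\notin J$.

**Lemma 2.**

(i) $\pi\mathcal V_S=\mathcal Q_S$. This space is spanned by the $M_k(\lambda)$ with $k\in S$ and $\lambda$ in any infinite subset of $\Lambda$.

(ii) A trajectory with $\epsilon_T\equiv0$ lies in $\mathcal V_S$. In particular, $\mathcal V_{\mathcal I}=\mathcal X$.

(iii) For each window $J$ there is a linear map $x\mapsto g_x$ from $\mathcal Q_S$ to the corrections on $(S,J)$ such that $L(g_x)=x$.

### B. Perturbation of monotonic signals

Let $d$ be smooth and $\rho$-monotonic, with sign vector $\sigma$ and support $S$. Then $\sigma_k(\rho-\mathcal D)d_k\ge0$. We say that $d$ has a *margin on $J$* if this inequality is strict on $J$ for all $k\in S$.

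In that case $d+g_x$ is $\rho$-monotonic for all small $x\in\mathcal Q_S$, with the same sign vector and a margin on $J$. Indeed, the inequalities persist on the compact set $J$, and nothing changes after $J$. Hence $\sigma_k(d+g_x)_k/E_\rho$ is non-increasing, initially strictly decreasing, and eventually non-negative.

**Lemma 3.** Let $\lambda<\rho$, and let a $\lambda$-monotonic trajectory start from $\xi_0$. There is a smooth $\rho$-monotonic signal $f$ with the same sign vector and $L(f)=\pi\xi_0$. If $\xi_0=0$, then $f$ can be chosen with a margin on some window.

## V. Solution to Problems 1 and 2

### A. The largest excursion

**Lemma 4.** Let $\lambda<\rho$, and let $S$ be the support of a $\lambda$-excursion. If a $\lambda$-monotonic trajectory with support $U$ starts in $\mathcal V_S$, then $S\cup U$ is the support of a $\rho$-excursion.

*Proof.* Lemma 3 gives a signal $d$ for the excursion, with a margin on some $J$, and a signal $f$ for the trajectory. Replace the components of $f$ in $S$ by zero. We still have $x=L(f)\in\mathcal Q_S$. For large $K$, the signal $f-g_x+Kd$ is $\rho$-monotonic with support $S\cup U$. It lies in $\ker L$, so it is the error of an excursion. ∎

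**Lemma 5.** Let $\rho$ be non-critical and $S=S(\rho)$.

(i) $S$ is the support of a $\lambda$-excursion for some $\lambda<\rho$.

(ii) Every $\rho$-monotonic trajectory starting in $\mathcal V_S$ has $\epsilon_T\equiv0$.

(iii) For every rate $\lambda\le\rho$, the map $\bar M(\lambda):\mathbb R^T\to\mathcal Q/\mathcal Q_S$ induced by $M(\lambda)$ is injective. It is therefore bijective if and only if (2) holds.

*Proof.* Take an open interval around $\rho$ on which $S(\cdot)=S$, and a rate in it faster than $\rho$. At that rate, finitely many excursions have supports covering $S$. Merging them by Lemma 4, at increasing rates below $\rho$, gives (i).

A trajectory violating (ii) would, by Lemma 4, enlarge $S(\rho')$ for every $\rho'>\rho$. Finally, (iii) is (ii) applied to the errors $aE_\lambda$ with $a$ supported in $T$. ∎

### B. Necessary and sufficient conditions

**Theorem 1.** Let $\rho$ be non-critical. Problem 1 is solvable if and only if (2) holds for $S=S(\rho)$.

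*Proof. Sufficiency.* Lemmas 5(i) and 3 give a smooth $\rho$-monotonic $d\in\ker L$ with support $S$ and a margin on some $J$. By Lemma 5(iii),
$$\pi\xi_0=M(\rho)a+x,$$
where $a$ is supported in $T$, $x\in\mathcal Q_S$, and both depend linearly on $\xi_0$. By Lemma 1(ii),
$$\epsilon=aE_\rho+g_x+K\|\xi_0\|\,d \tag{6}$$
is the error of a trajectory from $\xi_0$. For a large constant $K$ it is $\rho$-monotonic for all $\xi_0$, and $\epsilon(0)$ is continuous in $\xi_0$.

*Necessity.* Suppose that a controller solves the problem and (2) fails. Identify $\mathcal Q/\mathcal Q_S$ with a complement $\mathcal W$ of $\mathcal V_S$ in $\mathcal X$. For a unit vector $x\in\mathcal W$, let $a(x)$ be the value of $\epsilon_T(0)$ on the trajectory from $x$. If $a(x)=0$, then $\epsilon_T\equiv0$, contrary to Lemma 2(ii).

Hence $\Phi(x)=\bar M(\rho)a(x)$ is continuous and nowhere zero. Since $\bar M(\rho)$ is not surjective, $\Phi$ takes values in a hyperplane of $\mathcal W$. The map $-\Phi/\|\Phi\|$ sends a closed hemisphere bounded by this hyperplane into itself. Brouwer's fixed point theorem gives $x$ and $c>0$ with
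$$x+c\,\bar M(\rho)a(x)=0.$$

Add to the trajectory from $x$ a trajectory whose error is $c\,a(x)E_\rho$ on $T$ and zero on $S$. The sum starts in $\mathcal V_S$. It is $\rho$-monotonic, because the signs of the two errors agree. Its value of $\epsilon_T(0)$ is $(1+c)a(x)\neq0$, which contradicts Lemma 5(ii). ∎

**Theorem 2.** For any $\rho$, Problem 2 is solvable if and only if (2) holds for $S=\bigcup_{\lambda\in\Lambda}S(\lambda)$.

*Proof.* All sufficiently slow rates $\rho'$ are non-critical with $S(\rho')=S$. For this $S$, Lemma 5(ii) and (iii) therefore hold at every rate.

For necessity, repeat the preceding argument, but add the error $c\,\epsilon(0)E_\rho$ in all components. The sum still starts in $\mathcal V_S$. Each of its non-zero error components has the form $\pm(f+\gamma E_\rho)$, with $\gamma>0$, $f$ non-increasing and $0\le f\le\beta E_\rho$. Such a function is $\rho'$-monotonic for
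$$\rho'=\frac{\gamma\rho}{\beta+\gamma}\qquad\text{or}\qquad\rho'=1-\frac{\gamma(1-\rho)}{\beta+\gamma}$$
in continuous or discrete time, respectively. Taking the slowest of these rates contradicts Lemma 5(ii).

For sufficiency, take $d$ as in Theorem 1 for a slow rate $\rho'\ge\rho$, and let $\sigma$ be its sign vector. Let $\chi$ be a non-increasing $C^\infty$ function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$d^s(t)=\chi(t/s)\,d(t)+s^{-1}\sigma E_\rho(t).$$
As $s\to\infty$, $L(d^s)\to0$ in $\mathcal Q_S$, while the margin of $d^s$ on $J$ is at least that of $d$. For large $s$, the signal $\tilde d=d^s-g_{L(d^s)}\in\ker L$ is thus $\rho'$-monotonic with a margin on $J$. It equals $s^{-1}\sigma E_\rho$ for large $t$.

Use $\tilde d$ in (6). Each non-zero error component is then $\rho'$-monotonic and eventually a non-zero multiple of $E_\rho$. It is therefore strictly monotonic and $O(E_\rho)$. ∎

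## VI. Solution to Problem 3

### A. A finite description of the fast excursions

**Definition 1.** A vector $\sigma\in\{0,\pm1\}^p$ with support $S$ is *balanced* if:

(B1) some $a$ with $\operatorname{sign}a=\sigma$ satisfies $Ha\in N\langle N,H_S\rangle$;

(B2) for each non-empty $U\subseteq S$, some $b\neq0$ supported in $U$ satisfies $\sigma_kb_k\ge0$ for all $k$ and $Gb\in\langle Z,G_{S\setminus U}\rangle$.

Let $S^\star$ be the union of the supports of the balanced vectors.

These conditions amount to finitely many linear programs. Condition (B1) is automatic when $\mathcal Q_\infty=\{0\}$.

We need one estimate. For a $\rho$-monotonic trajectory, Lemma 1(i) gives
$$\zeta(0)=\sum_k\mu_k\Psi_kG_k,\qquad \mu_k=\int\epsilon_k,\qquad \Psi_k=\mu_k^{-1}\int\Psi\epsilon_k, \tag{7}$$
with $\Psi_k=I$ if $\epsilon_k\equiv0$. Note that $\Psi_kG_k\in\langle Z,G_{\{k\}}\rangle$.

The function $\vartheta(t)=\max_{s\le t}\|\Psi(s)-I\|$ is non-decreasing, vanishes at $0$ and grows at most polynomially. Since $|\epsilon_k|/E_\rho$ is non-increasing, Chebyshev's integral inequality with weight $E_\rho$ gives
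$$\|\Psi_k-I\|\le\frac{\int\vartheta E_\rho}{\int E_\rho}\longrightarrow0\qquad\text{as }\rho\to\inf\Lambda. \tag{8}$$

**Lemma 6.**

(i) For all sufficiently fast $\rho$, the sign vector of every $\rho$-excursion is balanced.

(ii) Let $\sigma$ be balanced with support $S$. For every $\rho$, the vectors $\sigma_kM_k(\lambda)$ with $k\in S$, $\lambda\in\Lambda\setminus\mathcal Z$ and $\lambda\le\rho$ generate $\mathcal Q_S$ as a convex cone.

(iii) $S(\rho)=S^\star$ for all sufficiently fast $\rho$.

*Proof.* (i) Let an excursion have sign vector $\sigma$ and support $S$. By Lemma 2(ii), $\varphi(t)\in\langle N,H_S\rangle$. Since $\varphi(0)=0$, equation (3) gives $H\epsilon(0)=-N\dot\varphi(0)$, which proves (B1).

Suppose that (B2) fails for $U$. Modulo $\langle Z,G_{S\setminus U}\rangle$, the convex hull of the $\sigma_kG_k$, $k\in U$, misses the origin. So some linear form $\eta$ vanishes on that subspace and has $\sigma_k\eta G_k>0$ for $k\in U$. By (7) and (8), for fast $\rho$,
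$$0=\eta\zeta(0)=\sum_{k\in U}|\mu_k|\,\sigma_k\eta\Psi_kG_k>0,$$
a contradiction. There are finitely many pairs $(\sigma,U)$, so one threshold on $\rho$ serves for all.

(ii) Otherwise there is a form $\eta=(\eta_f,\eta_\infty)$ that is non-zero on $\mathcal Q_S$ and non-negative on all the listed vectors.

Suppose that $\eta_\infty$ is non-zero on $\langle N,H_S\rangle$. Let $j$ be the largest integer with $\eta_\infty N^jH_k\neq0$ for some $k\in S$. Letting $\lambda\to-\infty$ in (4) gives $(-1)^j\sigma_k\eta_\infty N^jH_k\ge0$ for all $k\in S$. Hence $\eta_\infty N^jHa\ne0$ for the vector $a$ in (B1). But $\eta_\infty N^j$ vanishes on $N\langle N,H_S\rangle$, a contradiction. Thus $\eta_\infty$ vanishes on $\langle N,H_S\rangle$.

Now let $U=\{k\in S:\eta M_k\not\equiv0\}$. By Lemma 2(i), $U\ne\emptyset$ and $\eta_f$ vanishes on $\langle Z,G_{S\setminus U}\rangle$. For the vector $b$ in (B2), we obtain $\sum_{k\in U}b_k\,\eta M_k(\lambda)\equiv0$. Every term is non-negative at the listed values of $\lambda$, and at least one is a non-zero rational function. This is impossible.

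(iii) Part (i) gives $S(\rho)\subseteq S^\star$. Conversely, let $\sigma$ be balanced. By (ii), $-M(\rho)\sigma=\sum_ic_i\sigma_{k_i}M_{k_i}(\lambda_i)$ with $c_i\ge0$ and $\lambda_i\le\rho$. Then $\sigma E_\rho+\sum_ic_i\sigma_{k_i}e_{k_i}E_{\lambda_i}$ lies in $\ker L$. It is the error of a $\rho$-excursion with sign vector $\sigma$. ∎

### B. The solvability condition and the feedback

**Theorem 3.** The following are equivalent:

(i) Problem 3 is solvable.

(ii) Problem 1 is solvable for every $\rho$.

(iii) $\displaystyle\dim\Big(\mathcal V_g^\star+\sum_{j\in S^\star}\mathcal R_j^\star\Big)\ge n-p+\operatorname{card}(S^\star)$.

In discrete time, and in continuous time with $\operatorname{rank}D\in\{0,p\}$, they are also equivalent to:

(iv) For every $\rho$, a $\rho$-monotonic trajectory starts from every state.

*Proof.* Put $S=S^\star$. Clearly (i)⇒(ii)⇒(iv). By Lemma 6(iii), all sufficiently fast rates are non-critical with $S(\rho)=S$. Theorem 1 then gives (ii)⇒(iii).

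(iii)⇒(i). It suffices to treat fast $\rho$. By Lemmas 5(i) and 6(i), some balanced $\sigma$ has support $S$. Fix a rate $\lambda_0\le\rho$ outside $\mathcal Z$. By Lemma 5(iii), the vectors of Lemma 6(ii), together with $\pm M_k(\lambda_0)$ for $k\in T$, generate $\mathcal Q$ as a cone.

Select finitely many of them that still do so, and write them as $M(\lambda_i)a_i$. Either $a_i=\sigma_ke_k$ with $k\in S$, or $a_i=\pm e_k$ with $k\in T$ and $\lambda_i=\lambda_0$. Let $(v_i,w_i)$ solve (5) for $(\lambda_i,a_i)$.

The convex hull of the $\pi v_i$ contains the origin in its interior. Triangulate its boundary without adding vertices. The cones over the simplices cover $\mathcal Q$ and meet along common faces. Coordinates in these cones define continuous piecewise linear functions $c_i\ge0$ with $x=\sum_ic_i(x)\pi v_i$. Set
$$\kappa(\xi)=\sum_ic_i(\pi\xi)\,w_i+F_0\Big(\xi-\sum_ic_i(\pi\xi)\,v_i\Big). \tag{9}$$
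If $\mathcal Q=\{0\}$, the sums are empty.

Given $\xi_0$, let $\alpha_i=c_i(\pi\xi_0)$. Let $z(t)$ solve $\mathcal Dz=(A+BF_0)z$ from $\xi_0-\sum_i\alpha_iv_i\in\mathcal V_g^\star$, and put
$$\xi(t)=z(t)+\sum_i\alpha_iE_{\lambda_i}(t)\,v_i.$$
The point $\pi\xi(t)$ stays in one cone, so $c_i(\pi\xi(t))=\alpha_iE_{\lambda_i}(t)$. By (5), $\xi(t)$ solves the closed-loop equation. It is the only solution because $\kappa$ is Lipschitz, and the formula shows global exponential stability.

The error is $\sum_i\alpha_ia_iE_{\lambda_i}$. For $k\in S$, $\sigma_k\epsilon_k$ is a non-negative combination of modes with $\lambda_i\le\rho$. For $k\in T$, $\epsilon_k$ is a multiple of $E_{\lambda_0}$. Hence the error is $\rho$-monotonic.

(iv)⇒(iii) in the stated cases. If $D=0$, every controller is continuous, so (ii) holds. Otherwise $\mathcal Q_\infty=\{0\}$. By Lemma 5(iii) and (4), the $G_k$ with $k\in T$ are independent modulo $\mathcal Q_S$.

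If (iii) fails, they do not span $\mathcal Q/\mathcal Q_S$. There are then $x\notin\mathcal Q_S$ and a linear map $R:\mathcal Q\to\mathbb R^T$ that vanishes on $\mathcal Q_S$ and on $x$, with $RG_k=e_k$ for $k\in T$. For a $\rho$-monotonic trajectory with $\pi\xi(0)=x$, (7) gives $\sum_{k\in T}\mu_kR\Psi_kG_k=0$. For fast $\rho$, the vectors $R\Psi_kG_k$ are independent by (8). Thus $\mu_T=0$ and $\epsilon_T\equiv0$, contrary to Lemma 2(ii). ∎

**Remark 1.** If $\mathcal Q_\infty=\{0\}$, at most $p$ steps of linear algebra compute $S^\star$. Start from $S_0=\emptyset$. Among the vectors $b$ that vanish on $S_i$ and satisfy $Gb\in\langle Z,G_{S_i}\rangle$, choose $b^i$ with largest support. Add this support to $S_i$ to obtain $S_{i+1}$, and let $S_\infty$ be the final set.

The vector $\operatorname{sign}\sum_ib^i$ is balanced: for (B2), restrict to $U$ the first $b^i$ whose support meets $U$. Conversely, if a balanced vector had support $S\not\subseteq S_\infty$, then (B2) with $U=S\setminus S_\infty$ would prolong the recursion. Hence $S_\infty=S^\star$.

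**Example 2.** Let $\dot\xi=\operatorname{diag}(1,2,3)\,\xi-G\omega$ and $\epsilon=\omega$, with $G_1=(2,3,4)^\top$ and $G_2=-(3,4,5)^\top$. The input $(e^{-t},e^{-2t})$ gives the excursion $\xi=(e^{-t}-e^{-2t})(1,1,1)^\top$. By Theorem 1, every rate $\rho>-1$ is achievable.

However, $G$ is injective, so $S^\star=\emptyset$ and Theorem 3(iii) fails. No choice of inputs achieves all rates. This plant has a finite best rate, which cannot happen within the class of linear state feedbacks.

## VII. The role of symmetry, smoothness and continuity

### A. Controllers that cannot improve on linear feedback

The equivalence of (i) and (ii) below is the result of [1], [2]. We include the short argument through Rado's theorem, in the spirit of [4].

**Theorem 4.** The following are equivalent:

(i) Inequality (2) holds for every $S$.

(ii) For every $\rho$, a linear state feedback solves Problem 1.

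(iii) For some $\rho$, Problem 1 or 2 is solved by a controller for which $\xi_0\mapsto\epsilon(0)$ is odd.

(iv) For some $\rho$, Problem 1 is solved by a continuous static feedback $\kappa$ that vanishes and is differentiable at the origin.

*Proof.* (i)⇒(ii). The defect form of Rado's theorem [14] concerns finite non-empty sets of vectors $X_1,\dots,X_p$. It states that the largest rank of a choice $x_k\in X_k$ is
$$\min_S\Big(\operatorname{rank}\bigcup_{k\in S}X_k+p-\operatorname{card}(S)\Big).$$
Let $X_k$ span $\mathcal Q_{\{k\}}$ and consist of vectors $M_k(\lambda)$ with $\lambda\le\rho$ and $\lambda\notin\mathcal Z$. We obtain a basis of $\mathcal Q$ made of vectors $M_k(\lambda_k)$ with distinct indices $k$. Take $(v_k,w_k)$ from (5), and put $Fv_k=w_k$ and $F=F_0$ on $\mathcal V_g^\star$. This $F$ solves Problem 1.

Clearly (ii) implies (iii) and (iv).

(iii)⇒(i). On the unit sphere of a complement of $\mathcal V_S$, the map $\xi_0\mapsto\epsilon_T(0)$ is continuous and odd. It is nowhere zero by Lemma 2(ii). The Borsuk–Ulam theorem gives $\operatorname{codim}\mathcal V_S\le\operatorname{card}(T)$.

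(iv)⇒(i). Let $F$ be the derivative of $\kappa$ at $0$. If (2) fails, some $x\notin\mathcal V_S$ has $((C+DF)x)_T=0$. The trajectory from $sx$ then satisfies $\|\epsilon_T\|\le o(s)E_\rho$ as $s\to0$. By Lemma 1(i), the $\zeta$-component of $\pi x$ lies in $\langle Z,G_S\rangle$.

Divided by $s$, these trajectories converge on bounded time intervals to the solution from $x$ under $\omega=F\xi$, by Gronwall's inequality. That solution has $\epsilon_T\equiv0$. By (3) and the nilpotency of $N$, its $\varphi$-component lies in $\langle N,H_S\rangle$. Hence $x\in\mathcal V_S$, a contradiction. ∎

### B. Continuity cannot be dropped in general

**Proposition 1.** There is a continuous-time system that satisfies Theorem 3(iv), but for which Problems 1 and 2 are unsolvable at every rate. Moreover, deciding the solvability of Problem 3 in continuous time is NP-hard.

*Proof.* Take a hypergraph with $\ell$ non-isolated vertices $v$ and $s$ non-empty edges $\mathsf e$. Index the $p$ outputs by the pairs $(v,\mathsf e)$ with $v\in\mathsf e$, and fix an edge $\mathsf e_v\ni v$ for each vertex. Define
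$$\epsilon_{v,\mathsf e}=\nu_v+\varphi_{v,\mathsf e},\qquad \dot\varphi_{v,\mathsf e}=\nu'_{v,\mathsf e}\ \ (\mathsf e\ne\mathsf e_v),\qquad \dot\zeta_{\mathsf e}=\zeta_{\mathsf e}-\sum_{v\in\mathsf e}\epsilon_{v,\mathsf e},$$
where $\varphi_{v,\mathsf e_v}=0$ and the inputs are $\nu,\nu'$. Here $n=s+p-\ell$ and $\operatorname{rank}D=\ell$.

For a trajectory with exponentially decaying error, $a=\epsilon(0)$ and $\mu=\int e^{-t}\epsilon$ satisfy
$$a_{v,\mathsf e}-a_{v,\mathsf e_v}=\varphi_{v,\mathsf e}(0),\qquad \sum_{v\in\mathsf e}\mu_{v,\mathsf e}=\zeta_{\mathsf e}(0). \tag{10}$$
Conversely, every smooth error satisfying (10) is realised from that initial state. The system is therefore stabilisable and right invertible. Its only invariant zero is $1$, and $\mathcal V_g^\star=\{0\}$.

Any $a,\mu$ with equal signs and $|a|\ge(1-\rho)|\mu|$ entrywise come from a $\rho$-monotonic error, namely one whose non-zero components are $a_ke^{(1-a_k/\mu_k)t}$. Call a partial colouring $c(v)\in\{0,\pm1\}$ *admissible* if every edge containing a coloured vertex contains both colours. By (10), at every rate the sign vectors of excursions are exactly the vectors $(v,\mathsf e)\mapsto c(v)$ with $c$ admissible.

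*The counterexample.* Take the vertices $1,\dots,5,z,z'$ and the edges
$$\{1,2,z\},\ \{1,2,z'\},\ \{3,4,z\},\ \{3,4,z'\},\ \{2,3\},\ \{4,5\},\ \{5,1\},\ \{z,z'\}.$$
Then $p=20$, $n=21$, and each vertex lies in at most three edges. There is no proper two-colouring, since it would properly colour the pentagon $1,\dots,5$.

However, each edge $\mathsf e_0$ is the only monochromatic edge of some colouring. To see this, colour the pentagon with exactly one monochromatic side, as follows.

- If $\mathsf e_0$ is a side, choose that side and give $z,z'$ different colours.
- If $\mathsf e_0$ is a triple, choose the side it contains, make $\mathsf e_0$ monochromatic, and give $z,z'$ different colours.
- If $\mathsf e_0=\{z,z'\}$, choose the side $\{1,2\}$ and give $z,z'$ the other colour.

Suppose that a non-zero admissible $c$ colours a vertex of $\mathsf e_0$. Completing $c$ by the colouring attached to $\mathsf e_0$ gives a proper two-colouring, which is impossible. So $S(\rho)=\emptyset$ for all $\rho$, and (2) reads $0\ge1$. By Theorems 1 and 2, no continuous controller exists.

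We now solve (10) for every non-zero initial state and every $\rho$.

If $\zeta_{\mathsf e_0}(0)\ne0$ for some edge, take a colouring $c$ whose only monochromatic edge is $\mathsf e_0$, with colour $\operatorname{sign}\zeta_{\mathsf e_0}(0)$. Then (10) has a solution $\mu$ with the signs of $c$. Put $a_{v,\mathsf e}=Kc(v)+\varphi_{v,\mathsf e}(0)$ with $K$ large.

If $\zeta(0)=0$, then for some vertex $v_0$ the numbers $\varphi_{v_0,\mathsf e}(0)$ are not all equal. There are at most three of them, so one, at an edge $\mathsf e_0$, is a strict maximum or a strict minimum. Choose $\nu_{v_0}(0)$ so that $a_{v_0,\mathsf e_0}$ has the sign opposite to all the other $a_{v_0,\mathsf e}$. Take a colouring $c$ attached to $\mathsf e_0$ in which $c(v_0)$ is the sign of those other entries. Put $\nu_v(0)=Kc(v)$ for $v\ne v_0$, with $K$ large. Every edge now carries entries of $a$ of both signs. Hence some $\mu$ with the signs of $a$ has zero sum on every edge, and it can be scaled down at will.

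In both cases $|a|\ge(1-\rho)|\mu|$ can be arranged, so Theorem 3(iv) holds.

*Hardness.* Deciding two-colourability of a hypergraph is NP-complete [15]. Given a hypergraph, repeat each edge $\ell+1$ times and form the system above. If the hypergraph is two-colourable, then $S^\star=\mathcal I$ and (2) holds.

Otherwise, by Lemmas 5(i) and 6(iii), $S=S^\star$ comes from a single admissible colouring. It leaves all $\ell+1$ copies of some edge uncoloured. By Lemmas 2(iii) and 1(ii), each state in $\mathcal V_S$ starts a trajectory with $\epsilon_T\equiv0$. By (10), such a state has $\zeta_{\mathsf e}=0$ on uncoloured edges and $\varphi_{v,\mathsf e}=0$ at uncoloured vertices. Therefore
$$\operatorname{codim}\mathcal V_S\ge(\ell+1)+(\operatorname{card}(T)-\ell)>\operatorname{card}(T).$$
By Theorem 3, Problem 3 is solvable exactly when the hypergraph is two-colourable. ∎

## Concluding remarks

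For continuous controllers, globally monotonic tracking is decided by a single inequality from the linear theory, indexed by the outputs that support an excursion. Three points remain open.

- Theorem 1 does not decide Problem 1 at the critical rates, of which there are at most $p$.
- At a prescribed rate, the controller (6) uses the initial state. When only some rates are achievable, we do not know whether a continuous static feedback achieves them.
- We have a finite test for $S^\star$, but $S(\rho)$ at a given rate is described only by infinite-dimensional convex feasibility problems, one for each sign vector.

## Appendix A

*Proof of Lemma 1.* With $\omega=F_0\xi+\nu$ and $x=\pi\xi$, system (1) induces
$$\mathcal Dx=\bar Ax+\bar B\nu,\qquad \epsilon=\bar Cx+D\nu.$$
Project $\nu$ onto a complement of $\ker\bar B\cap\ker D$; this changes neither $x$ nor $\epsilon$. Every exponentially decaying solution $(x,\nu)$ lifts to an exponentially decaying trajectory from any $\xi_0$ with $\pi\xi_0=x(0)$. Indeed, the component in $\mathcal V_g^\star$ obeys a stable equation with decaying forcing.

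Let $\bar P(\lambda)$ be the Rosenbrock pencil of this reduced system. Suppose that $\lambda\in\mathbb C$ is stable and $\bar P(\lambda)(x,\nu)=0$. The real and imaginary parts of the corresponding mode lift to decaying solutions with zero error. Hence $x=0$, and then $\nu=0$. By right invertibility, $\bar P(\lambda)$ is surjective for almost all $\lambda$. So it is square, and invertible at every stable $\lambda$.

The Weierstrass form gives real invertible matrices $K_1,K_2$ with
$$K_1\bar P(\lambda)K_2=\operatorname{diag}(Z-\lambda I,\ I-\lambda N_0),$$
where $N_0$ is nilpotent and $Z$ has no stable eigenvalue. Put $(\zeta,\psi)=K_2^{-1}(x,\nu)$ and $\varphi=N_0\psi$, and define $G,H_0$ by $K_1(0,\epsilon)=(G\epsilon,H_0\epsilon)$. Then $K_1(x,0)=(\zeta,\varphi)$. This identifies $\mathcal Q$ with $\mathcal Q_f\oplus\operatorname{im}N_0$, where $\mathcal Q_f$ is the space of $\zeta$. Moreover,
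$$\mathcal D\zeta=Z\zeta-G\epsilon,\qquad \mathcal D\varphi=\psi-H_0\epsilon. \tag{11}$$

Multiplying the second equation by $N_0$ gives (3), with $N=N_0|\operatorname{im}N_0$ and $H=N_0H_0$. If $\operatorname{rank}D=p$, the reduced feedthrough is invertible. Then $\det\bar P$ has degree $\dim\mathcal Q$, so $\mathcal Q_\infty=\{0\}$.

In discrete time, solve both equations for the values at time $t$. Then rename $(\zeta,\varphi)$, $\operatorname{diag}(Z^{-1},N)$ and $(Z^{-1}G,H)$ as $\zeta$, $Z$ and $G$.

For $\epsilon=0$, the only solution of the equations in the lemma that tends to zero is zero. This follows from the location of the spectrum of $Z$ and the nilpotency of $N$. Since $\Psi$ grows at most polynomially, $t\mapsto\int\Psi(s)G\epsilon(t+s)$ is a decaying solution of the $\zeta$-equation whenever $\epsilon$ decays exponentially. This proves (i).

For smooth $\epsilon$, the sum $\sum_jN^jH\epsilon^{(j)}$ solves the $\varphi$-equation, which gives necessity in (ii). For sufficiency, the decaying solution of the first equation in (11), together with $\psi=\sum_jN_0^jH_0\mathcal D^jf$, solves (11) for $\epsilon=f$. Lifting it gives the required trajectory. ∎

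*Proof of Lemma 2.* (i) A linear form that annihilates $M_k(\lambda)$ for infinitely many $\lambda$ does so identically. By expansion of (4), this happens exactly when it annihilates $\mathcal Q_{\{k\}}$. The spanning property of $\mathcal R_k^\star$ and (5) then give $\pi\mathcal R_k^\star=\mathcal Q_{\{k\}}$.

(ii) Modulo $\mathcal Q_S$, the equations of Lemma 1 are homogeneous, so a solution tending to zero vanishes. By stabilisability every state starts a trajectory, so $\mathcal V_{\mathcal I}=\mathcal X$.

(iii) Let $\eta$ annihilate $L(g)$ for all corrections $g$ on $(S,J)$. In continuous time, corrections vanishing near $t=0$ give $\eta_fe^{-Zt}G_k=0$ on $J$ for $k\in S$. Arbitrary derivatives at $0$ then give $\eta_\infty N^jH_k=0$ for all $j$. In discrete time we obtain $\eta Z^tG_k=0$ for $t<n$. In both cases $\eta$ annihilates $\mathcal Q_S$. Hence $L$ maps the corrections onto $\mathcal Q_S$ and has a linear right inverse. ∎

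## Appendix B

*Proof of Lemma 3.* Let the trajectory have sign vector $\sigma$ and support $S$.

In continuous time, choose $\tau>0$ with $\epsilon_k(2\tau)\ne0$ for all $k\in S$, and let $J=[0,\tau]$. For $0<\delta<\tau$, take a $C^\infty$ probability density $h_\delta$ supported in $(0,\delta)$. Put $\xi^\delta(t)=\int h_\delta(s)\xi(t+s)\,ds$, and average the input and error in the same way.

This gives a trajectory whose error $\epsilon^\delta$ is smooth and $\lambda$-monotonic. For $k\in S$ we have, on $J$,
$$\sigma_k(\rho-\mathcal D)\epsilon_k^\delta\ge(\rho-\lambda)\,|\epsilon_k(2\tau)|>0,$$
uniformly in $\delta$. By Lemmas 1(ii) and 2(ii), the vector $x_\delta=L(\epsilon^\delta)-\pi\xi_0=\pi(\xi^\delta(0)-\xi_0)$ lies in $\mathcal Q_S$ and tends to zero. For small $\delta$, the signal $f=\epsilon^\delta-g_{x_\delta}$ has all the required properties.

In discrete time, $f=\epsilon$ proves the first claim. If $\xi_0=0$, define $y(0)=0$ and $y(t+1)=\lambda y(t)+\epsilon(t)$. Then $L(y)=Z(I-\lambda Z)^{-1}L(\epsilon)=0$. Put $f=\epsilon+\gamma y$ with $\gamma=(\rho-\lambda)/2$. For $k\in S$ and all $t$, we have $\sigma_kf_k>0$ and
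$$\sigma_k(\rho-\mathcal D)f_k\ge\gamma|\epsilon_k|+2\gamma^2|y_k|>0.$$
Thus $f\in\ker L$ is $\rho$-monotonic, with sign vector $\sigma$ and a margin. ∎
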